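# The Lipschitz numerical index: counterexamples and all possible values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a real Banach space with numerical index $1$ and Lipschitz numerical index $0$. This answers negatively a question of Wang, Huang and Tan and a question of Kadets, Martín, Merí and Werner. The space has density $\aleph_1$, which is the least possible. More generally, the known inequalities $n(X^*)\le n_L(X)\le n(X)$ are the only relations between these three indices of a real space. The equality $n_L=n$ also fails for weakly compactly generated spaces, for Asplund spaces, and for renormings of $c_0(\Gamma)$. Finally, we determine all pairs $(n(X),n_L(X))$ for complex spaces, answering a question of Pérez-Hernández.

## 1. Introduction

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$. The numerical radius of a Lipschitz map $F:X\to X$ is
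$$
w(F)=\sup\left\{\frac{|x^*(Fx-Fy)|}{\|x-y\|}:\ x\ne y,\ \|x^*\|=1,\ x^*(x-y)=\|x-y\|\right\}.
$$
The *Lipschitz numerical index* $n_L(X)$ is the infimum of $w(F)$ over maps with Lipschitz constant $\|F\|_L=1$. The *numerical index* $n(X)$ is the same infimum over linear operators. Thus $n_L(X)\le n(X)$. Wang, Huang and Tan [WHT] asked whether equality always holds.

### Previous results

* For real spaces, equality holds under the Radon–Nikodým property and for lush spaces [WHT].
* Kadets, Martín, Merí and Werner [KMMW] proved that $n(X)=1$ implies $n_L(X)=1$ in several classes of real or complex spaces, including Asplund spaces. They asked whether this implication always holds.
* Pérez-Hernández [PH] proved equality for real separable spaces and real dual spaces, and stated the general real case as a conjecture. He observed that complex $\ell_2^2$ has $n=1/2$ and $n_L=0$, and asked which pairs $(n,n_L)$ occur for complex spaces.
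* Choi, Han and Jung [CHJ] extended the equality to real spaces that are $1$-complemented in their biduals. They also proved that every real Banach space satisfies
$$
n(X^*)\le n_L(X)\le n(X). \tag{1}
$$

To our knowledge, no real space with $n_L<n$ was known, and no space over either field with $n_L<n=1$.

### New results

All results are proved in ZFC.

**Theorem A.** *There is a real Banach space $X$ of density $\aleph_1$ with $n(X)=1$ and $n_L(X)=0$. More generally, whenever $0\le c\le b\le a\le1$, there is a real Banach space $X$ of density $\aleph_1$ with*
$$
n(X^*)=c,\qquad n_L(X)=b,\qquad n(X)=a.
$$

**Theorem B.** *Let $0\le b\le a\le 1$. The values $n(X)=a$ and $n_L(X)=b$ are attained:*

1. *by a real weakly compactly generated (WCG) space;*
2. *if $a<1$, by a real Asplund space, which can be chosen either WCG or of density $\aleph_1$;*
3. *if $0<b\le a<1$, by an equivalent norm on real $c_0(\omega_k)$, for some finite $k$.*

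By [KMMW], the restriction $a<1$ in (2) is necessary unless $b=1$. So the possible pairs for real Asplund spaces are also completely determined.

**Theorem C.** *The set of pairs $(n(X),n_L(X))$, as $X$ ranges over complex Banach spaces, is*
$$
\{(a,b):\ 1/e\le a\le1,\ \ 0\le b\le a\}.
$$
*Every such pair is attained by a separable space.*

### Method

We use functions on an infinitely branching tree with values in a finite-dimensional space $E$. Each edge is labelled by a subspace of $E$. The main step, Proposition 3, shows that an operator which respects enough labels acts somewhere like an affine map of $E$ whose linear part preserves all the labels. If only scalar maps preserve the labels, the operator has numerical radius equal to its norm.

In the real case we force linear operators to respect the labels by attaching an almost disjoint family, as in the Johnson–Lindenstrauss space [JL]. Lipschitz maps escape this constraint through the lifting of Aharoni and Lindenstrauss [AL].

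## 2. Preliminaries

Write $\mathbb T$ for the scalars of modulus one and $B_X$ for the closed unit ball of $X$. For $\tau>0$ put
$$
M_\tau(F)=\max_{\theta\in\mathbb T}\|I+\tau\theta F\|_L .
$$
The first lemma is a quantitative form of a standard formula.

**Lemma 1.** *If $\|F\|_L\le1$, then*
$$
1+\tau w(F)\le M_\tau(F)\le 1+\tau w(F)+2\tau^2 .
$$
*Consequently $w(F)=\lim_{\tau\downarrow0}(M_\tau(F)-1)/\tau$ for every Lipschitz map $F$.*

*Proof.* The left inequality follows from the definition of $w$. For the right one, take $x\neq y$ and put $z=x+\tau\theta(Fx-Fy)$. Let $x^*$ be a norm-one functional norming $z-y$. Then
$$
\begin{aligned}
\|z-y\|&=x^*(x-y)+\tau\theta\, x^*(Fz-Fy)+\tau\theta\, x^*(Fx-Fz)\\
&\le \|x-y\|+\tau w(F)\|z-y\|+\tau^2\|x-y\|.
\end{aligned}
$$
On the right, use $\|z-y\|\le(1+\tau)\|x-y\|$ and $w(F)\le1$. ∎

The next lemma is due to [MP] for $n$ and to [WHT] for $n_L$. We include a proof valid over both fields.

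**Lemma 2.** *If $X$ is a finite or countable $c_0$-sum of nonzero spaces $X_i$, then $n(X)=\inf_i n(X_i)$ and $n_L(X)=\inf_i n_L(X_i)$.*

*Proof.* Extending a map on $X_i$ by zero in the other coordinates preserves its Lipschitz constant and $M_\tau$. This gives both inequalities "$\le$".

Conversely, let $F:X\to X$ and $0<\kappa<\|F\|_L$. There are a coordinate projection $P_i$ and $x,h\in X$ with
$$
\|P_i(F(x+h)-Fx)\|>\kappa\|h\|.
$$
Write $X=X_i\oplus_\infty X'$ and $h=(h_1,h_2)$. The vector $h_1$ is a convex combination of two vectors of norm $\|h\|$. Splitting the increment $h$ accordingly and keeping one of the two pieces, we may assume $\|h_1\|=\|h\|$.

Let $\varphi$ be a norm-one functional norming $h_1$, and put $Ju=(u,\varphi(u)h_2/\|h\|)$. Then $J:X_i\to X$ is an isometry, $P_iJ=I$ and $Jh_1=h$. The map $G(u)=P_i(F(x+Ju)-Fx)$ satisfies $\|G\|_L>\kappa$ and $M_\tau(G)\le M_\tau(F)$. Hence $w(G)\le w(F)$. It is linear when $F$ is. ∎

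We also use the following known facts.

* **(F1)** Two-dimensional spaces attain every numerical index in $[0,1]$ in the real case, and in $[1/e,1]$ in the complex case. Every complex space has $n\ge 1/e$. See [DMPW].
* **(F2)** The index $n_L$ depends continuously on the equivalent norm, where two norms are close when their ratio is uniformly close to $1$ [CJT, Proposition 2.2].
* **(F3)** The numerical index of an $\ell_1$-sum is the infimum of the indices of the summands, and $n(L_1(\mu,V))=n(V)$ [MP].

## 3. Operators on tree spaces

### The spaces

Fix a finite-dimensional normed space $E$ over $\mathbb K$ and nonzero subspaces $L_1,\dots,L_m$. We always assume that $E=L_1\oplus L_2$ and that both associated projections are contractive. Put $d=\dim_{\mathbb R}E$. A real Auerbach basis gives, for finite families in $E$,
$$
\sum_k\|e_k\|\le d\max_{\pm}\Big\|\sum_k\pm e_k\Big\|. \tag{2}
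$$

Let $\Gamma$ be a disjoint union of infinite sets $\Gamma_1,\dots,\Gamma_m$. Let $\mathcal T$ be the tree of finite sequences in $\Gamma$, and put $\mathcal T^+=\mathcal T\setminus\{\emptyset\}$. The length of $t$ is $|t|$. If $t=s\gamma$ with $\gamma\in\Gamma_i$, we say that $t$ has *label* $i$, and write $t^-=s$ and $L_t=L_i$. The *cone* of $t$ consists of $t$ and its extensions. Its indicator function is $\chi_t$.

Fix $0<\rho\le1$; only $\rho=1$ is needed for Theorems A and C. For $y:\mathcal T\to E$ put
$$
\|y\|=\sup_{t\in\mathcal T}\rho^{|t|}\|y(t)\|.
$$
In this norm, define
$$
Y=\overline{\operatorname{span}}\{\chi_te: t\in\mathcal T^+,\ e\in E\},\qquad
Z=\overline{\operatorname{span}}\{\chi_te: t\in\mathcal T^+,\ e\in L_t\}.
$$
Limits over an infinite set are taken along its cofinite filter. We need three elementary properties.

**(Y1)** For fixed $s$, we have $\lim_\gamma\|\chi_{s\gamma}\cdot(y-y(s))\|=0$, uniformly for $y$ in a compact subset of $Y$.

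Indeed, these linear maps of $y$ have norm at most $2$, and all but at most one of them vanish on a given generator $\chi_te$.

**(Y2)** For finitely many distinct $\gamma$,
$$
\Big\|\sum_\gamma\chi_{s\gamma}e_\gamma\Big\|=\rho^{|s|+1}\max_\gamma\|e_\gamma\|.
$$
By (2), every bounded real-linear map $V:Z\to E$ therefore satisfies $\lim_\gamma\sup_{e\in B_{L_{s\gamma}}}\|V(\chi_{s\gamma}e)\|=0$.

**(Y3)** The formula $\Delta y(t)=\rho^{|t|}(y(t)-y(t^-))$ defines an operator $\Delta:Y\to c_0(\mathcal T^+,E)$ of norm at most $2$. If $\rho<1$, it is a surjective isomorphism.

Indeed, $\Delta(\chi_te)$ equals $\rho^{|t|}e$ at $t$ and vanishes elsewhere. Also $\rho^{|t|}y(t)=\sum_{\emptyset<s\le t}\rho^{|t|-|s|}\Delta y(s)$, so $(1-\rho)\|y\|\le\|\Delta y\|$.

### The local model

Let $W$ be a Banach space, possibly zero, and let $X$ be a closed subspace with
$$
Z\oplus\{0\}\subset X\subset Y\oplus_\infty W.
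$$
We regard $Z$ as a subspace of $X$. Let $P:X\to Y$ be the first coordinate map.

For $\mathbb F\in\{\mathbb R,\mathbb K\}$, let $\mathcal A_{\mathbb F}$ be the space of $\mathbb F$-linear maps $D:E\to E$ such that $DL_i\subset L_i$ for all $i$.

A bounded $\mathbb F$-linear map $S:X\to Y$ is called *$\delta$-compatible* if, for every $s\in\mathcal T$ and $i\le m$, infinitely many $\gamma\in\Gamma_i$ satisfy
$$
\operatorname{dist}\big(y(s\gamma)-y(s),L_i\big)\le\delta
\quad\text{for all } y=S(\chi_{s\gamma}e),\ e\in B_{L_i}.
$$

**Proposition 3.** *For every $0<\eta<1/10$ there is $\delta\in(0,\eta]$ with the following property. Suppose that $1-\delta\le\rho\le1$ and that $S:X\to Y$ is $\mathbb F$-linear, $\delta$-compatible and of norm one. Then there are $D\in\mathcal A_{\mathbb F}$ and $f\in E$ such that*
$$
\sup_{v\in B_E}\|f+Dv\|\ge1-\eta
$$
*and, for every $\zeta\in\mathbb K$ with $|\zeta|\le1$,*
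$$
\|P+\zeta S\|\ge(1-3\eta)\Big(\sup_{v\in B_E}\|v+\zeta(f+Dv)\|-5\eta\Big). \tag{3}
$$
*The number $\delta$ does not depend on $\Gamma$, $W$ or $X$. One $\delta$ works for any uniformly equivalent family of norms on $E$ satisfying our standing assumption.*

*Proof.* **Step 1: constants.** Choose an integer $q\ge2/\eta$ and put $\ell=mq$. Extend the list $L_1,\dots,L_m$ periodically. Define
$$
H=L_1\times\dots\times L_\ell,\qquad
\|h\|=\max_{j\le \ell}\|h_1+\dots+h_j\|,\qquad
\sigma h=h_1+\dots+h_\ell .
$$
Let $\iota_j:L_j\to H$ be the coordinate embeddings.

For any $v_0,v\in B_E$ there is $h\in H$ with
$$
\sigma h=v-v_0,\qquad \|v_0+h_1+\dots+h_j\|\le1+\eta\quad(j\le\ell). \tag{4}
$$
To obtain it, place the $L_1$- and $L_2$-components of $(v-v_0)/q$ in the first two positions of each period, and zero elsewhere. Each vector $v_0+h_1+\dots+h_j$ is then within $2/q$ of the segment $[v_0,v]$. Note that $\|h\|\le3$.

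On the finite-dimensional space of $\mathbb F$-linear maps $B:H\to E$, consider the seminorm
$$
\mathfrak p(B)=\max\Big\{\|B|_{\ker\sigma}\|,\ \max_{j\le\ell}\sup_{e\in B_{L_j}}\operatorname{dist}(B\iota_je,L_j)\Big\}.
$$
Its kernel is exactly $\{D\sigma:D\in\mathcal A_{\mathbb F}\}$. So there is $\beta>0$ such that
$$
\mathfrak p(B)\le\beta\ \Longrightarrow\ \|B-D\sigma\|\le\eta\ \text{ for some }D\in\mathcal A_{\mathbb F}. \tag{5}
$$
One $\beta$ can be chosen for a whole uniformly equivalent family of norms.

Take an integer $K\ge2d/\beta$ and put $N=K\ell$. Finally choose $0<\delta\le\min\{\eta,\beta/3\}$ with $(1-\delta)^N\ge1-\eta$.

**Step 2: a path in the tree.** Since $\|S\|=1$, there are $s_0\in\mathcal T$ and $x\in X$ such that
$$
\|x\|\le r:=\rho^{|s_0|},\qquad \|(Sx)(s_0)\|\ge1-\eta.
$$
Put $v_0=(Px)(s_0)\in B_E$ and $v_1=(Sx)(s_0)$.

For $j=1,\dots,N$, choose a child $s_j$ of $s_{j-1}$, with label congruent to $j$ modulo $m$, satisfying the following two conditions.

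* For all $e\in B_{L_j}$, the function $y=S(\chi_{s_j}e)$ satisfies
$$
\operatorname{dist}(y(s_j)-y(s_{j-1}),L_j)\le\delta,\qquad \|y(s_{j-1})\|\le\delta.
$$
* For all $y$ in the compact set $\{Px,Sx\}\cup\{S(\chi_{s_i}e):1\le i<j,\ e\in B_{L_i}\}$,
$$
\|\chi_{s_j}\cdot(y-y(s_{j-1}))\|\le2^{-j}\delta\rho^{|s_j|}.
$$
In particular, $\|y(s_j)-y(s_{j-1})\|\le 2^{-j}\delta$.

This is possible. Compatibility supplies infinitely many children satisfying the distance estimate. By (Y2) and (Y1), the other requirements exclude only finitely many children.

Put $u=s_N$. The second condition for $j=1$, and summation along the path, give
$$
\|\chi_{s_1}\cdot(Px-v_0)\|\le\delta r,\qquad
\|(Px)(u)-v_0\|\le\delta,\qquad \|(Sx)(u)-v_1\|\le\delta, \tag{6}
$$
and
$$
\operatorname{dist}\big(S(\chi_{s_j}e)(u),L_j\big)\le3\delta\le\beta\qquad(1\le j\le N,\ e\in B_{L_j}). \tag{7}
$$

**Step 3: a good block of the path.** For $0\le k<K$ and $h\in H$, define
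$$
U_kh=\sum_{j=1}^{\ell}\chi_{s_{k\ell+j}}h_j\in Z,\qquad B_kh=(SU_kh)(u)\in E.
$$
The function $U_kh$ vanishes outside the cone of $s_{k\ell+1}$. On that cone its values are partial sums of $h$. On the cone of $s_{(k+1)\ell}$ it equals $\sigma h$.

Take any $h^0,\dots,h^{K-1}$ in the unit ball of $\ker\sigma$. The functions $U_kh^k$ have disjoint supports inside the cone of $s_0$. Hence $\|\sum_k\pm U_kh^k\|\le r$, and so
$$
\Big\|\sum_k\pm B_kh^k\Big\|\le r\rho^{-|u|}=\rho^{-N}\le2 .
$$
By (2), $\sum_k\|B_k|_{\ker\sigma}\|\le2d$. Thus some $k$ has $\|B_k|_{\ker\sigma}\|\le\beta$. By (7) and (5), there is $D\in\mathcal A_{\mathbb F}$ with
$$
\|B_k-D\sigma\|\le\eta.
$$
Put $f=v_1-Dv_0$. Then $\|f+Dv_0\|\ge1-\eta$, which is the first assertion.

**Step 4: the norm estimate.** Given $v\in B_E$, choose $h$ as in (4) and put $x'=x+U_kh$. The $W$-coordinate is unchanged, and $Px'=Px$ outside the cone of $s_1$. On that cone,
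$$
Px'=(Px-v_0)+(v_0+U_kh).
$$
So (4) and (6) give $\|x'\|\le(1+2\eta)r$.

The vector $(Px')(u)$ is within $\delta$ of $v$. The vector $(Sx')(u)=(Sx)(u)+B_kh$ is within $\delta+3\eta$ of $v_1+D(v-v_0)=f+Dv$. Therefore
$$
\|(P+\zeta S)x'\|\ge r\rho^N\big(\|v+\zeta(f+Dv)\|-5\eta\big).
$$
Since $\rho^N/(1+2\eta)\ge1-3\eta$, this proves (3). ∎

**Corollary 4.** *Assume the hypotheses of Proposition 3.*

*(a) If $\mathcal A_{\mathbb F}=\mathbb K I$, then $\max_{\theta\in\mathbb T}\|P+\theta S\|\ge2-12\eta$.*

*(b) If every member of $\mathcal A_{\mathbb F}$ is $\mathbb K$-linear, then for $0<\tau\le1$,*
$$
\max_{\theta\in\mathbb T}\|P+\tau\theta S\|\ge(1-3\eta)\big(1+\tau(1-\eta)n(E)-5\eta\big).
$$

*Proof.* (a) Write $D=\lambda I$. Choose $\theta\in\mathbb T$ with $\theta\lambda=|\lambda|$, and a unit vector $v$ with $\theta f=\|f\|v$. Then
$$
\|v+\theta(f+Dv)\|=1+\|f\|+|\lambda|\ge2-\eta.
$$
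Apply (3).

(b) Choose a unit vector $e$ with $\|f+De\|\ge1-\eta$, and a norm-one functional $e^*$ with $e^*(e)=1$. The $\mathbb K$-linear operator $D'v=Dv+e^*(v)f$ has norm at least $1-\eta$. For $v\in B_E$, convexity and the $\mathbb K$-linearity of $D$ give
$$
\|v+\zeta D'v\|\le\max_{\theta\in\mathbb T}\|v+\zeta(\theta f+Dv)\|
\le\sup_{v'\in B_E}\|v'+\zeta(f+Dv')\|.
$$
Now use (3) and $M_\tau(D')\ge1+\tau w(D')\ge 1+\tau(1-\eta)n(E)$. ∎

We also need a lower bound for nonlinear maps. Its proof adapts the argument for lush spaces in [WHT, KMMW].

**Lemma 5.** *Let $Z\oplus c_0(\Omega)\subset X\subset Y\oplus_\infty\ell_\infty(\Omega)$, where $\Omega$ may be empty. Let $F=(F_1,F_2):X\to X$ be Lipschitz.*

*(a) We have $w(F)\ge\|F_2\|_L$.*

*(b) If $E$ is a finite-dimensional $\ell_\infty$-space and each coordinate vector $e_j$ lies in $L_1\cup L_2$, then $w(F)\ge\rho\|F_1\|_L$. Hence $n_L(X)\ge\rho$ in this case.*

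*Proof.* We begin with an observation. Let $\kappa>0$, $\psi\in B_{X^*}$ and
$$
|\psi(F(x+h)-Fx)|>\kappa\|h\|.
$$
Suppose that $h=\alpha h'+(1-\alpha)h''$ with $0\le\alpha\le1$, where
$$
|\psi(h')|=|\psi(h'')|=\|h\|,\qquad \|h'\|,\|h''\|\le(1+\eta)\|h\|.
$$
Splitting the increment at $x+\alpha h'$ gives $x'$ and $k\neq0$ with
$$
|\psi(F(x'+k)-Fx')|>\kappa|\psi(k)|,\qquad \|k\|\le(1+\eta)|\psi(k)|.
$$
Thus $M_\tau(F)\ge(1+\tau\kappa)/(1+\eta)$. If such data exist for every $\eta>0$, then $w(F)\ge\kappa$ by Lemma 1.

(a) For $0<\kappa<\|F_2\|_L$, take $\psi$ to be evaluation at a suitable point of $\Omega$. The scalar $\psi(h)$ is a convex combination of two scalars of modulus $\|h\|$. Obtain $h'$ and $h''$ by changing only this coordinate of $h$.

(b) Let $0<\kappa<\rho\|F_1\|_L$. Choose $x,h,s,j$ so that $y=F_1(x+h)-F_1x$ satisfies $\rho^{|s|+1}|y(s)_j|>\kappa\|h\|$. Given $\eta>0$, (Y1) provides a child $t$ of $s$ with $e_j\in L_t$ and
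$$
\rho^{|t|}|y(t)_j|>\kappa\|h\|,\qquad \|\chi_t\cdot(Ph-(Ph)(t))\|\le\eta\|h\|.
$$
Put $\psi(z)=\rho^{|t|}(Pz)(t)_j$. Obtain $h'$ and $h''$ by adding to $h$ the appropriate multiples of $\chi_te_j\in Z$. The last inequality and the maximum norm on $E$ give $\|h'\|,\|h''\|\le(1+\eta)\|h\|$. ∎

## 4. The real construction

Let $E=\mathbb R^2$ carry any norm with $\|\cdot\|_\infty\le\|\cdot\|\le\|\cdot\|_1$. These norms are uniformly equivalent. By Auerbach's lemma, they represent all real two-dimensional spaces. Put
$$
\varphi_1(u,v)=v,\qquad\varphi_2(u,v)=u,\qquad\varphi_3(u,v)=\tfrac12(u-v),\qquad L_i=\ker\varphi_i .
$$
Then $\|\varphi_i\|\le1$ and $\operatorname{dist}(e,L_i)\le2|\varphi_i(e)|$. Only scalar maps preserve these three lines, so $\mathcal A_{\mathbb R}=\mathbb RI$. Write $\varphi_t=\varphi_i$ when $t$ has label $i$.

### Almost disjoint families

Consider a family $(A_t)_{t\in\mathcal T^+}$ of infinite subsets of a set $\Omega$, with pairwise finite intersections. Call it *$k$-crowded* if the following holds for every $s\in\mathcal T$ and $i\le3$:

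> Whenever $\Gamma'\subset\Gamma_i$ is cofinite and $A'_\gamma\subset A_{s\gamma}$ is cofinite for each $\gamma\in\Gamma'$, some point belongs to at least $k$ of the sets $A'_\gamma$.

**Lemma 6.** *The sets $\Gamma_i$, $\Omega$ and the family can be chosen in each of the following ways.*

* **Type I:** *$|\Gamma|=\aleph_1$, $\Omega=\mathbb N$, and the family is $k$-crowded for every $k$.*
* **Type II:** *for a prescribed $k\ge1$, we have $|\Gamma|\le|\Omega|=\aleph_{k-1}$, the family is $k$-crowded, and it splits into $k$ subfamilies of pairwise disjoint sets.*
* **Type III:** *the family is $k$-crowded for every $k$, and it splits into countably many subfamilies of pairwise disjoint sets.*

*Proof.* For Type I, take $|\Gamma_i|=\aleph_1$ and any almost disjoint family of size $\aleph_1$ on $\mathbb N$. Given uncountably many nonempty subsets of $\mathbb N$, some integer belongs to uncountably many of them.

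For the other types we use the classical argument of Kuratowski and Sierpiński (see [K]). Related combinatorics gives uncomplemented copies of $c_0(\Gamma)$ in WCG spaces [ACGJM].

Let $G_k=\omega_0\times\dots\times\omega_{k-1}$. A *line* is obtained by fixing all coordinates but one. We claim that if a finite subset is discarded from each line, then some point is retained by all $k$ lines through it.

This is clear for $k=1$. In $G_{k+1}=G_k\times\omega_k$, at most $\aleph_{k-1}$ points are discarded from lines in the last direction. Some level $G_k\times\{\alpha\}$ contains none of these points. Applying the induction hypothesis in that level proves the claim.

Set $k_j=k$ for Type II and $k_j=j$ for Type III, where $j\ge1$. Let each $\Gamma_i$ be a copy of the disjoint union, over $j$, of the sets of lines of $G_{k_j}$. Let $\Omega$ be the disjoint union of copies of $G_{k_j}$, one for each triple $(s,i,j)$. If $\gamma\in\Gamma_i$ is a line from the $j$-th grid, let $A_{s\gamma}$ be that line in the copy $(s,i,j)$.

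Distinct sets meet in at most one point. A cofinite subset of $\Gamma_i$ contains all lines of the $j$-th grid for large $j$, so the claim gives crowdedness. Sorting lines by direction gives the required subfamilies. ∎

### The space

Fix such a family. For $\xi\in c_0(\mathcal T^+)$ and $\nu\in\Omega$, put
$$
\Lambda(\xi)(\nu)=\sup_{t:\,\nu\in A_t}\max\{\xi_t,0\}-\sup_{t:\,\nu\in A_t}\max\{-\xi_t,0\},
$$
with $\sup\emptyset=0$. This is the Aharoni–Lindenstrauss lifting. The map $\Lambda:c_0(\mathcal T^+)\to\ell_\infty(\Omega)$ is $2$-Lipschitz, and $\Lambda(0)=0$.

If $\xi$ is finitely supported, then $\Lambda(\xi)$ agrees with $\sum_t\xi_t1_{A_t}$ outside a finite set. By continuity, $\Lambda$ is linear modulo $c_0(\Omega)$, and $\lim_{\nu\in A_t}\Lambda(\xi)(\nu)=\xi_t$ for all $\xi$ and $t$.

Define $Q:Y\to c_0(\mathcal T^+)$ by $(Qy)_t=\varphi_t(\Delta y(t))$. Then $\|Q\|\le2$ and $Q|_Z=0$. For $0<\varepsilon\le1/4$, set
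$$
X=\{(y,g)\in Y\oplus_\infty\ell_\infty(\Omega):\ g-\varepsilon\Lambda(Qy)\in c_0(\Omega)\}. \tag{8}
$$
This is a closed linear subspace containing $Z\oplus c_0(\Omega)$. Its elements satisfy
$$
\lim_{\nu\in A_t}g(\nu)=\varepsilon(Qy)_t\qquad(t\in\mathcal T^+). \tag{9}
$$
The vector $(y,\varepsilon\Lambda(Qy))$ has norm $\|y\|$. Hence $P$ identifies $X/c_0(\Omega)$ isometrically with $Y$.

**Proposition 7.** *The space (8) satisfies $n_L(X)\le\max\{n(E),4\varepsilon\}$.*

*Proof.* Choose a norm-one operator $R$ on $E$ with $w(R)=n(E)$, and let it act pointwise on $Y$. Define $F:X\to X$ by
$$
F(y,g)=\big(Ry,\ \varepsilon\Lambda(QRy)\big).
$$
Testing on $(y,\varepsilon\Lambda(Qy))$, where $y=\chi_te$ and $\|Re\|=\|e\|=1$, gives $\|F\|_L\ge1$. The second coordinate of $F$ is $4\varepsilon$-Lipschitz. Thus
$$
M_\tau(F)\le\max\{M_\tau(R),\,1+4\varepsilon\tau\}.
$$
Apply Lemma 1. ∎

**Proposition 8.** *Let $\eta$ and $\delta$ be as in Proposition 3. Suppose that $1-\delta\le\rho\le1$ and that the family is $k$-crowded for some $k\ge2/(\varepsilon\delta)$. Then*
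$$
n(X)\ge1-10\sqrt\eta.
$$
*In particular, $n(X)=1$ if $\rho=1$ and the family has Type I or III.*

*Proof.* Let $T=(S,T_2)$ be a norm-one linear operator on $X$. If $\|T_2\|=1$, then $w(T)=1$ by Lemma 5(a). So assume $\|S\|=1$.

We claim that $S$ is $\delta$-compatible. Suppose this fails for some $s$ and $i$. Let $e$ be a unit vector spanning $L_i$, and write
$$
T(\chi_{s\gamma}e,0)=(y_\gamma,g_\gamma)\qquad(\gamma\in\Gamma_i).
$$
For all but finitely many $\gamma$ we have $\operatorname{dist}(y_\gamma(s\gamma)-y_\gamma(s),L_i)>\delta$, and hence $|(Qy_\gamma)_{s\gamma}|>\delta\rho^{|s|+1}/2$. By (9), for these $\gamma$,
$$
|g_\gamma|>\tfrac12\varepsilon\delta\rho^{|s|+1}\quad\text{on a cofinite subset of }A_{s\gamma}.
$$
Some point $\nu$ lies in $k$ of these cofinite subsets, say those for $\gamma_1,\dots,\gamma_k$. With suitable signs, $\|T\|=1$ and (Y2) give
$$
\tfrac12k\varepsilon\delta\rho^{|s|+1}<\sum_{j=1}^k|g_{\gamma_j}(\nu)|
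\le\Big\|\sum_{j=1}^k\pm\chi_{s\gamma_j}e\Big\|=\rho^{|s|+1}.
$$
This contradicts the choice of $k$ and proves the claim.

Corollary 4(a) now gives $M_1(T)\ge2-12\eta$. By the triangle inequality, $M_\tau(T)\ge1+\tau-12\eta$ for $0<\tau\le1$. Lemma 1 yields
$$
w(T)\ge1-12\eta/\tau-2\tau.
$$
Take $\tau=2\sqrt\eta$. For the last assertion, let $\eta\to0$. ∎

Propositions 7 and 8 already answer the questions of [WHT] and [KMMW]. With $E=\ell_2^2$, $\rho=1$ and a Type I family, we have
$$
n(X)=1,\qquad n_L(X)\le4\varepsilon.
$$

**Lemma 9.** *The space (8) has the following properties.*

*(a) For Type I, it has density $\aleph_1$.*

*(b) For Type III, it is WCG.*

*(c) If $\rho<1$, it is Asplund.*

*(d) For Type II and $\rho<1$, it is isomorphic to $c_0(\omega_{k-1})$.*

*Proof.* Part (a) follows from $X/c_0=Y$. Part (c) follows from (Y3), since being Asplund is a three-space property.

(b) Since $P$ is a quotient map with kernel $c_0(\Omega)$, the space $X$ is the closed span of the unit vectors of $c_0(\Omega)$ and the vectors
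$$
\big(\chi_te,\ \varepsilon\rho^{|t|}\varphi_t(e)1_{A_t}\big),\qquad t\in\mathcal T^+,\quad e\in\{(1,0),(0,1)\}.
$$
Fix $e$, the length $|t|$, and one of the countably many disjoint subfamilies. The corresponding vectors have equal norms and disjoint supports, so they are equivalent to the unit vectors of some $c_0(J)$. Together with $0$ they form a weakly compact set. Thus countably many weakly compact sets generate $X$, and $X$ is WCG.

(d) The linear map $\xi\mapsto\sum_t\xi_t1_{A_t}$ has norm at most $k$ and agrees with $\Lambda$ modulo $c_0(\Omega)$. Hence $X$ is isomorphic to $Y\oplus c_0(\Omega)$. Apply (Y3). ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

Call $(n(X^*),n_L(X),n(X))$ the *triple* of $X$. By Lemma 2 and (F3), the triple of a $c_0$-sum is the coordinatewise infimum of the triples of its summands. It suffices to realize $(b,b,1)$ in density $\aleph_1$, and to realize $(c,1,1)$ and $(a,a,a)$ by separable spaces.

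**The triple $(b,b,1)$.** Suppose first that $b>0$. By (F1), choose $E$ with $n(E)=b$. Use (8) with $\rho=1$, $\varepsilon=b/4$ and a Type I family. Then $n(X)=1$ and $n_L(X)\le b$.

The subspace $c_0$ is an $M$-ideal in $Y\oplus_\infty\ell_\infty$, hence also in the intermediate space $X$ (see [HWW, Chapter I]). Since $X/c_0=Y$ isometrically,
$$
X^*=Y^*\oplus_1\ell_1.
$$
The closed span of the scalar functions $\chi_t$ is a subalgebra of $\ell_\infty(\mathcal T)$, and so is a $C_0(K)$-space. Therefore $Y=C_0(K,E)$. As $E$ is finite-dimensional, $Y^*=L_1(\mu,E^*)$ for some measure $\mu$. By (F3), $n(X^*)=n(E^*)=b$. Now (1) gives $n_L(X)=b$.

For $b=0$, take the $c_0$-sum of the spaces just constructed for $b=1/j$, $j\ge1$.

**The triple $(c,1,1)$.** This is in the spirit of the examples in [BKMW]. Choose a two-dimensional space $V$ with $n(V)=c$. Embed it in $\ell_\infty$ by a sequence dense in the unit sphere of $V^*$, and let $X_0=c_0+V\subset\ell_\infty$.

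The proof of Lemma 5(a) gives $n_L(X_0)=n(X_0)=1$. Also $X_0/c_0=V$ isometrically. As above, $X_0^*=V^*\oplus_1\ell_1$, so $n(X_0^*)=c$.

**The triple $(a,a,a)$.** By (1), any two-dimensional space of numerical index $a$ has this triple. ∎

### Proof of Theorem B

First suppose $b>0$, and put $\varepsilon=b/4$.

* If $a=1$, take $\rho=1$ and a Type III family.
* If $a<1$, take $\eta=(1-a)^2/100$. Choose $\delta$ by Proposition 3, simultaneously for all the norms of Section 4, and put $\rho=1-\delta$. Then $a\le\rho<1$. Take a family of Type I, of Type III, or of Type II with $k\ge2/(\varepsilon\delta)$.

Let $X_p$ be the space (8) for $E=\ell_p^2$, where $2\le p\le\infty$. Proposition 8 gives $n(X_p)\ge a$ for every $p$. Since $n(\ell_2^2)=0$, Proposition 7 and Lemma 5(b) give
$$
n_L(X_2)\le b\le a\le\rho\le n_L(X_\infty).
$$
The spaces $X_p$ have the same underlying vector space, and the norms for $p$ and $p'$ differ by a factor at most $2^{|1/p-1/p'|}$. By (F2), some $p$ satisfies $n_L(X_p)=b$.

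Let $V$ be two-dimensional with $n(V)=n_L(V)=a$. By Lemma 2, the space $X_p\oplus_\infty V$ has $n=a$ and $n_L=b$. Lemma 9 gives each of the asserted additional properties, for the appropriate type of family.

If $b=0<a$, take the $c_0$-sum of the spaces for the pairs $(a,a/j)$. Countable $c_0$-sums preserve the WCG property, the Asplund property and density $\aleph_1$. If $a=b=0$, use $c_0(\omega_1)\oplus_\infty\ell_2^2$. ∎

## 6. Complex spaces

In this section $\mathbb K=\mathbb C$, the set $\Gamma$ is countable, $\rho=1$, $W=0$ and $X=Z$. The space $Z$ is separable.

Every $y\in Z$ satisfies $y(t)-y(t^-)\in L_t$. Consequently **every bounded real-linear operator on $Z$ is $\delta$-compatible for every $\delta>0$**, and we may let $\eta\to0$ in Corollary 4.

**Proposition 10.** *For every $b\in[0,1]$ there is a separable complex space with $n=1$ and $n_L=b$.*

*Proof.* Give $E=\mathbb C^2\times\mathbb C^2$ the norm of $\ell_p^4$, where $2\le p\le\infty$. Let $L_1,L_2$ be the two factors. Let $L_3,L_4,L_5$ be the graphs of
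$$
I,\qquad A=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Denote the resulting space by $Z_p$.

A complex-linear map preserving $L_1,L_2,L_3$ has the form $C\oplus C$. If it also preserves $L_4,L_5$, then $C$ commutes with $A$ and $B$, so $C$ is scalar. Corollary 4(a) gives $M_1(T)=2$ for every complex-linear $T$ of norm one. Then $M_\tau(T)=1+\tau$ for $0<\tau\le1$, and hence $n(Z_p)=1$.

Consider the conjugate-linear map $j(z_1,z_2)=(\bar z_2,-\bar z_1)$ from the example in [PH]. It commutes with $A$ and $B$. So $R=j\oplus j$ preserves all five subspaces and acts pointwise as a real-linear isometry of $Z_2$.

Each $e\in E$ is orthogonal to $Re$ for the complex inner product. Thus $M_\tau(R)=\sqrt{1+\tau^2}$ on $Z_2$, and $n_L(Z_2)=0$. On the other hand, $n_L(Z_\infty)=1$ by Lemma 5(b). By (F2), every intermediate value is attained. ∎

**Proposition 11.** *For every nonzero finite-dimensional complex space $V$ there is a separable complex space $Z$ with $n(Z)=n_L(Z)=n(V)$.*

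*Proof.* Let $E=V\oplus_\infty V$, so that $n(E)=n(V)$. Let $L_1,L_2$ be the factors, and let $L_3,L_4$ be the graphs of $I$ and $iI$. A real-linear map preserves these four subspaces exactly when it is $C\oplus C$ with $C$ complex-linear.

Each such $C$ acts pointwise on $Z$. This action is linear in $C$, unital and isometric, so it preserves $M_\tau$. Hence $n(Z)\le n(V)$.

Corollary 4(b) with $\mathbb F=\mathbb R$, followed by Lemma 1, gives
$$
w(S)\ge n(V)\|S\|\quad\text{for every bounded real-linear }S:Z\to Z. \tag{10}
$$

To pass to Lipschitz maps, we use the averaging argument of Godefroy and Kalton [GK, proof of Theorem 3.1]. Fix $x_0,h\in Z$ with $h\ne0$, and $\eta>0$. Choose a real-linearly independent sequence $x_1=h,x_2,\dots$ with dense real span and $\sum_{j\ge2}\|x_j\|\le\eta$. For a Lipschitz map $G:Z\to Z$, put
$$
\widetilde G(x)=\int_{[0,1]^{\mathbb N}}G\Big(x+\sum_{k\ge1} t_kx_k\Big)\,dt.
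$$
Then $\|\widetilde G\|_L\le\|G\|_L$. Integrating first in $t_j$ shows that
$$
\partial_{x_j}\widetilde G(x)=\int\Big[G\Big(x+x_j+\sum_{k\ne j}t_kx_k\Big)-G\Big(x+\sum_{k\ne j}t_kx_k\Big)\Big]\,dt. \tag{11}
$$
This is continuous in $x$. Hence $\widetilde G$ is $C^1$ on each affine space $x_0+\operatorname{span}_{\mathbb R}\{x_1,\dots,x_l\}$. Its derivatives at $x_0$ extend to a real-linear operator $S_G$ on $Z$, with $\|S_G\|\le\|G\|_L$.

The assignment $G\mapsto S_G$ is complex-linear and $S_I=I$. Therefore, for every Lipschitz map $F$, we have $M_\tau(S_F)\le M_\tau(F)$ and so $w(S_F)\le w(F)$. Formula (11) with $j=1$ gives
$$
\|S_Fh-(F(x_0+h)-Fx_0)\|\le2\eta\|F\|_L.
$$
Apply (10) to $S_F$, let $\eta\to0$, and take the supremum over $x_0$ and $h$. We obtain $w(F)\ge n(V)\|F\|_L$. Thus
$$
n(V)\le n_L(Z)\le n(Z)\le n(V).\qquad ∎
$$

### Proof of Theorem C

The restrictions on $(a,b)$ follow from (F1) and $n_L\le n$.

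Conversely, let $1/e\le a\le1$ and $0\le b\le a$. Proposition 10 gives a separable space with pair $(1,b)$. Proposition 11 and (F1) give one with pair $(a,a)$. By Lemma 2, their $\ell_\infty$-sum has pair $(a,b)$. ∎
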